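\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ddb}{i\partial\bar\partial}

\subjclass[2020]{32U05, 32W20, 32Q15}
\keywords{Envelopes, big cohomology classes, Kiselman's minimum principle}

\begin{document}

\title{The regularity of envelopes via spherical means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\alpha\}$ be a big class on a compact complex manifold. Di Nezza and
Trapani proved that the $\alpha$-psh envelope of a function with bounded
Laplacian has locally bounded Laplacian on the ample locus of $\{\alpha\}$.
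We give a short proof based on Euclidean spherical means in coordinate charts
and Kiselman's minimum principle. The same argument shows that the envelope of
a $C^{1,1}$ function is $C^{1,1}$ on the ample locus.
\end{abstract}

\maketitle

\begin{quote}\small
\textsc{R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de
Di Nezza et Trapani sur la r\'egularit\'e des enveloppes dans une classe
grosse, \`a partir des moyennes sph\'eriques dans des cartes et du principe du
minimum de Kiselman. Le m\^eme argument fournit la r\'egularit\'e $C^{1,1}$ sur
le lieu ample lorsque l'obstacle est $C^{1,1}$.
\end{quote}

\section{Introduction}

Envelopes have been a basic tool of pluripotential theory since the work of
Bedford and Taylor \cite{BT76}. On compact manifolds they produce potentials
with minimal singularities and weak geodesics, and many applications require
a bound on their second derivatives.

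Let $X$ be a compact complex manifold of dimension $n$, and let $\alpha$ be a
smooth closed real $(1,1)$-form whose class is big. The envelope of a
continuous barrier function $f$ is
\[
P_\alpha(f):=\bigl(\sup\{\varphi\in\PSH(X,\alpha)\,:\,\varphi\le f\}\bigr)^*.
\]
We call a function $C^{1,\bar1}$ if both it and its distributional Laplacian,
with respect to a given hermitian metric, are locally bounded. This note gives
a new proof of the following theorem of Di Nezza and Trapani \cite{DNT}.

\begin{theorem}\label{thm:intro}
If $f\in C^{1,\bar1}(X)$, then $P_\alpha(f)$ is $C^{1,\bar1}$ on the ample
locus of $\{\alpha\}$.
\end{theorem}

As in \cite{DNT}, the result is obtained for rooftop envelopes
$P_\alpha(f_1,\dots,f_N):=P_\alpha(\min_\nu f_\nu)$; see
Theorem~\ref{thm:main}.

Let us recall the earlier work. For smooth $f$, Berman \cite{Ber09} proved
$C^{1,1}$ regularity when $\{\alpha\}$ is the class of a big line bundle on a
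projective manifold, using holomorphic vector fields on the dual bundle. He
later bounded the Laplacian in big and nef classes by approximating the
envelope with solutions of Monge-Amp\`ere equations \cite{Ber19}. That method
was pushed to $C^{1,1}$ regularity in \cite{Tos18,CZ19} for K\"ahler classes
and in \cite{CTW18} for big and nef ones. Rooftop envelopes in K\"ahler
classes were treated by Darvas and Rubinstein \cite{DR16}.

For a general big class, Berman and Demailly \cite{BD12} proposed to apply a
Kiselman-Legendre transform to the regularization of \cite{Dem94}, which is
defined through the exponential map of the Chern connection. Their argument
needs a lower bound for the hessian of this transform, and the proof of that
bound has a gap. Di Nezza and Trapani completed the argument. They first prove
a weaker estimate, feed it back into a higher order version of Demailly's
expansion, and then absorb the resulting unbounded coefficients on a line
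bundle over a resolution of singularities. General barriers are reduced to
quasi-psh ones by means of \cite{Ber19,DR16}. Very recently, second order
estimates for Monge-Amp\`ere equations in big classes were obtained by Guyett
and Mc~Gowan \cite{GM26}, who combine Demailly's regularization with Dirichlet
problems on an exhaustion, and by Trusiani \cite{Tru26}, who uses special
Fujita approximations.

The proof below uses no exponential map, curvature computation,
Monge-Amp\`ere equation or modification of $X$. It does not rely on the
K\"ahler case either. Its starting point is that one can take the
Kiselman-Legendre transform in each chart, where plurisubharmonicity is
automatic, and globalize afterwards. There are three steps.
\begin{itemize}
\item A spherical mean of a psh function in one chart is at most its spherical
mean in another chart, once the radius is multiplied by a fixed constant $L$.
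There is no error term (Lemmas \ref{lem:compare} and \ref{lem:means}).
\item The transform with slope $\delta^2$ turns the factor $L$ into the
additive constant $\delta^2\log L$. The local transforms can therefore be
glued at a cost $O(\delta^2)$, which a K\"ahler current absorbs
(Lemma~\ref{lem:glue}).
\item The glued function competes in the definition of the envelope. This
forces the spherical means of radius $t$ to exceed the value at the center by
at most $O(t^2)$ (Lemma~\ref{lem:quad}).
\end{itemize}

The transform goes back to Kiselman \cite{Kis78,Kis94}. The idea of comparing
it with the envelope after adding a small multiple of a K\"ahler current, and
the whole third step, are taken from \cite{BD12,DNT}. Gluing by maxima is
Richberg's technique \cite{Ric68}, used for quasi-psh functions in
\cite{Dem92}. The closest antecedent of the first step is the work of
B{\l}ocki and Ko{\l}odziej \cite{BK07}, who compare and glue local
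regularizations, up to an error $o(1)$, when the Lelong numbers vanish. What
we add is the exact comparison of means and the gluing of the transforms
themselves.

If spherical means are replaced by second differences, in the spirit of
\cite{BT76,Ber09}, the last two steps apply unchanged and give the optimal
regularity. To our knowledge, this has not been proved before for arbitrary
big classes.

\begin{theorem}\label{thm:c11}
If $f_1,\dots,f_N\in C^{1,1}(X)$, then $P_\alpha(f_1,\dots,f_N)$ is locally
$C^{1,1}$ on the ample locus of $\{\alpha\}$.
\end{theorem}

\section{Preliminaries}

Fix a hermitian metric $\omega$ on $X$ and write
$\Delta_\omega=\operatorname{tr}_\omega\ddb$. By interior elliptic regularity
(see \cite[Chapter 9]{GT}), a bounded function with bounded Laplacian lies in
$W^{2,p}_{\rm loc}$ for every $p<\infty$. We always work with its $C^1$
representative. In particular, replacing $\Delta_\omega$ by the Riemannian
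Laplacian of $\omega$ does not change the space $C^{1,\bar1}$.

A function is $\alpha$-psh if its sum with any local potential of $\alpha$ is
plurisubharmonic (psh). Let $f_1,\dots,f_N\in C^{1,\bar1}(X)$ and set
\[
f:=\min_\nu f_\nu,\qquad u:=P_\alpha(f).
\]
Bigness means that $\{\alpha\}$ contains a K\"ahler current. Multiplying
$\omega$ by a constant and subtracting a constant from the potential, we
obtain an $\alpha$-psh function $\psi$ such that
\begin{equation}\label{eq:psi}
\alpha+\ddb\psi\ge\omega,\qquad \psi\le f .
\end{equation}
The ample locus $\Omega$ consists of the points near which such a $\psi$ can
be chosen smooth. Since $f$ is continuous, $u$ is the largest $\alpha$-psh
function below $f$, and $\psi\le u\le f$.

In $\C^n$ we write $\Delta=\sum_p\partial^2/\partial z_p\partial\bar z_p$ and
$B_r=B(0,r)$, and $|B_r|$ is the volume of $B_r$. Let $\sigma$ be the
invariant probability measure on the unit sphere, and put
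\[
M_g(a,r):=\int g(a+r\xi)\,d\sigma(\xi).
\]
For smooth $g$, and by approximation for continuous $g\in W^{2,1}_{\rm loc}$,
Green's formula gives
\begin{equation}\label{eq:green}
r\,\frac{\partial M_g}{\partial r}(a,r)
=\frac{2r^2}{n|B_r|}\int_{B(a,r)}\Delta g .
\end{equation}
Applying this to test functions, we get for every $g\in L^1_{\rm loc}$
\begin{equation}\label{eq:limit}
\lim_{r\to0}\frac{M_g(\cdot,r)-g}{r^2}=\frac1n\,\Delta g
\qquad\text{in the sense of distributions.}
\end{equation}
If $\varphi$ is psh, then so is
\begin{equation}\label{eq:psh}
(a,\zeta)\longmapsto M_\varphi(a,e^{\re\zeta})
=\int\varphi(a+e^\zeta\xi)\,d\sigma(\xi).
\end{equation}
Moreover $M_\varphi(a,r)$ is a convex nondecreasing function of $\log r$,
bounded below by $\varphi(a)$.

Finally, we recall Kiselman's minimum principle (\cite{Kis78}; see also
\cite[Chapter I, Theorem 7.5]{Dem}) in the form we need.

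\begin{theorem}[Kiselman]\label{thm:kis}
Let $D\subset\C^n$ be a ball and $H=\{\zeta\in\C:\re\zeta<b\}$. If $h$ is psh
on $D\times H$ and does not depend on $\im\zeta$, then
$z\mapsto\inf_{\zeta\in H}h(z,\zeta)$ is psh on $D$ or identically $-\infty$.
\end{theorem}

\section{Comparison of spherical means}

For suprema over balls, the analogue of the next lemma is obvious with $K=1$.
For means, a dimensional constant suffices.

\begin{lemma}\label{lem:compare}
Let $K=2\exp(n4^n/8)$. Let $\varphi$ be psh near $\overline{B(a,Kr)}$, and let
$F$ be a holomorphic map, defined near $\overline{B_1}$, with $F(0)=a$ and
$F(\overline{B_1})\subset B(a,r)$. Then
\[
\int\varphi\circ F\,d\sigma\le M_\varphi(a,Kr).
\]
\end{lemma}

\begin{proof}
We may assume that $a=0$ and $r=1$ and, by decreasing approximation, that
$\varphi$ is smooth. Set
\[
\hat\varphi(z):=\frac1{|B_1|}\int_{B(z,1)}\varphi,
\qquad m:=\frac1{|B_1|}\int_{B_2}\Delta\varphi .
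\]
On $B_1$ the function $\hat\varphi$ is psh, $\hat\varphi\ge\varphi$, and
$\Delta\hat\varphi\le m$. The eigenvalues of its complex hessian are
nonnegative with sum at most $m$, so $m|z|^2-\hat\varphi$ is psh on $B_1$. The
submean inequality for $m|F|^2-\hat\varphi\circ F$ gives
\[
\int\varphi\circ F\,d\sigma\le\int\hat\varphi\circ F\,d\sigma
\le\hat\varphi(0)+m\le M_\varphi(0,2)+m .
\]
By \eqref{eq:green}, the slope of $M_\varphi(0,\cdot)$ with respect to
$\log r$ at $r=2$ is $8m/(n4^n)$. By convexity,
\[
M_\varphi(0,K)\ge M_\varphi(0,2)+\frac{8m}{n4^n}\log\frac K2
=M_\varphi(0,2)+m.\qedhere
\]
\end{proof}

Choose finitely many biholomorphic charts $z_j:V_j\to B_4$ such that the sets
$\{|z_j|<1\}$ cover $X$, and put $U_j:=\{|z_j|<2\}$. Let $\rho_j$ be a smooth
function on $V_j$ with $\ddb\rho_j=\alpha$, so that
$\varphi_j:=(u+\rho_j)\circ z_j^{-1}$ is psh on $B_4$. For $x\in U_j$ and
$0<r<1$ define
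\begin{equation}\label{eq:Psi}
\Psi_j(x,r):=M_{\varphi_j}(z_j(x),r)-\rho_j(x).
\end{equation}

\begin{lemma}\label{lem:means}
There are constants $r_0\in(0,1)$, $L>1$ and $C_0>0$ such that, for all $j,k$
and $0<r<r_0$, the following hold.
\begin{itemize}
\item[(a)] The function $\Psi_j(x,e^{\re\zeta})+\rho_j(x)$ is psh on
$U_j\times\{\re\zeta<\log r_0\}$. Moreover $\Psi_j(x,r)$ is nondecreasing in
$r$, and $\Psi_j(x,r)\ge u(x)$.
\item[(b)] $\Psi_j(x,r/L)\le\Psi_k(x,r)$ for $x\in U_j\cap U_k$.
\item[(c)] $\Psi_j(x,r)\le f(x)+C_0r^2$ for $x\in U_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:psh} and the sentence after it. In the rest of
the proof, the constants $\Lambda,C\ge1$ and the meaning of ``small'' do not
depend on $x$.

(b) The set $U_j\cap U_k$ is relatively compact in $V_j\cap V_k$. Hence, for
small $s$, the map $F(\xi):=z_k\circ z_j^{-1}(z_j(x)+s\xi)$ is holomorphic
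near $\overline{B_1}$ and sends it into $B(z_k(x),\Lambda s)$. The function
$\rho_j-\rho_k$ is pluriharmonic, so it has the mean value property in the
chart $z_j$. Together with Lemma~\ref{lem:compare}, this gives
\[
\Psi_j(x,s)=\int\varphi_k\circ F\,d\sigma-\rho_k(x)\le\Psi_k(x,K\Lambda s).
\]
We take $L=K\Lambda$.

(c) Let $a=z_j(x)$ and choose $\nu$ with $f(x)=f_\nu(x)$. Choose
$T\in GL_n(\C)$, with $\|T\|,\|T^{-1}\|<\Lambda$, such that $\omega$ is
Euclidean at $x$ in the coordinates $\xi$ given by $z_j=a+T\xi$. Write
$\varphi$ and $g$ for $u+\rho_j$ and $f_\nu+\rho_j$ in these coordinates, so
that $\varphi\le g$. The coefficients of $\Delta_\omega-\Delta$ are $O(|\xi|)$
and $\Delta_\omega g$ is bounded, so $\Delta g\le C+C|\xi||D^2g|$ almost
everywhere. Since $f_\nu\in W^{2,2n}(X)$, H\"older's inequality gives, for
small $t$,
\[
\int_{B_t}\Delta g
\le C|B_t|+Ct\,|B_t|^{1-\frac1{2n}}\|D^2g\|_{L^{2n}(B_t)}\le C'|B_t| .
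\]
Thus $M_g(0,t)\le g(0)+C't^2$ by \eqref{eq:green}. We apply
Lemma~\ref{lem:compare} to $\varphi$ and $F(\xi)=rT^{-1}\xi$, and find for
small $r$
\[
M_{\varphi_j}(a,r)=\int\varphi\circ F\,d\sigma\le M_\varphi(0,K\Lambda r)
\le M_g(0,K\Lambda r)\le g(0)+C'(K\Lambda r)^2 .
\]
As $g(0)=f(x)+\rho_j(x)$, this is (c).
\end{proof}

\section{Upper bound for the hessian: gluing the local transforms}

The next two lemmas use only properties (a), (b) and (c) of the functions
$\Psi_j$. For $0<\delta<r_0$ and $x\in U_j$, consider the Kiselman-Legendre
transform
\[
v_{j,\delta}(x):=\inf_{0<r<\delta}
\Bigl\{\Psi_j(x,r)+\delta^2\log\frac\delta r\Bigr\}.
\]
Fix $A>0$ such that $(\log L)\,\ddb|z_j|^2\le A\omega$ on $U_j$ for all $j$,
and put $C_1:=C_0+4\log L$.

\begin{lemma}\label{lem:glue}
At every point of $U_j$ where $\psi>-\infty$, we have
\[
v_{j,\delta}\le u+\delta^2\bigl(C_1+A(u-\psi)\bigr).
\]
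\end{lemma}

\begin{proof}
Write $v_j=v_{j,\delta}$. By (a) and (c),
\[
u\le v_j\le f+C_0\delta^2 .
\]
By (a) and Theorem~\ref{thm:kis}, $v_j$ is $\alpha$-psh on $U_j$. For
$x\in U_j\cap U_k$ and $0<r<\delta$, property (b) gives
\[
v_j(x)\le\Psi_j(x,r/L)+\delta^2\log\frac{L\delta}r
\le\Psi_k(x,r)+\delta^2\log\frac\delta r+\delta^2\log L .
\]
Taking the infimum over $r$, we obtain
\begin{equation}\label{eq:overlap}
v_j\le v_k+\delta^2\log L\qquad\text{on }U_j\cap U_k .
\end{equation}

Now set
\[
w_j:=v_j-\delta^2(\log L)|z_j|^2+A\delta^2\psi\quad\text{on }U_j,
\qquad w(x):=\max_{j\,:\,x\in U_j}w_j(x).
\]
By \eqref{eq:psi} and the choice of $A$, each $w_j$ is
$(1+A\delta^2)\alpha$-psh. We claim that $w$ is $(1+A\delta^2)\alpha$-psh on
$X$. Given $x_0\in X$, choose $k$ with $|z_k(x_0)|<1$. Take a neighborhood
$W\subset\{|z_k|<1\}$ of $x_0$ so small that, for each $j$, either
$W\subset U_j$ or $|z_j|^2>2$ on $W\cap U_j$. In the second case
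$|z_j|^2-|z_k|^2>1$ on $W\cap U_j$, so $w_j\le w_k$ there by
\eqref{eq:overlap}. Hence, on $W$, the function $w$ is the maximum of those
$w_j$ for which $W\subset U_j$. This proves the claim.

Since $\psi\le f$, we have $w\le(1+A\delta^2)f+C_0\delta^2$. The function
$(w-C_0\delta^2)/(1+A\delta^2)$ is therefore $\alpha$-psh and lies below $f$,
so it lies below $u$. In particular
\[
v_j-4\delta^2\log L+A\delta^2\psi\le w_j\le(1+A\delta^2)u+C_0\delta^2
\qquad\text{on }U_j,
\]
which is the desired inequality.
\end{proof}

The following step is the argument of \cite[Section 1]{BD12}; compare
\cite[Lemma 3.4]{DNT}.

\begin{lemma}\label{lem:quad}
Let $x\in U_j$ with $\psi(x)>-\infty$, and let $R>C_1+A(u(x)-\psi(x))$. Then
\[
0\le\Psi_j(x,t)-u(x)\le Re^{2R}\,t^2\qquad\text{for }0<t<r_0e^{-R}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:glue} with $\delta=te^R$. It provides $r\in(0,\delta)$
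such that
\[
\bigl(\Psi_j(x,r)-u(x)\bigr)+\delta^2\log\frac\delta r<\delta^2R .
\]
Both terms on the left are nonnegative, so each is less than $\delta^2R$. The
bound on the second term says that $r>\delta e^{-R}=t$. By monotonicity and
the bound on the first term,
\[
0\le\Psi_j(x,t)-u(x)\le\Psi_j(x,r)-u(x)<\delta^2R=Re^{2R}t^2.\qedhere
\]
\end{proof}

We can now prove the main theorem \cite[Theorem 4.2]{DNT}, which contains
Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $\alpha$ be a smooth closed real $(1,1)$-form with big class on a compact
complex manifold $X$, and let $f_1,\dots,f_N\in C^{1,\bar1}(X)$. Then
$u=P_\alpha(f_1,\dots,f_N)$ and the coefficients of $\ddb u$ are locally
bounded on the ample locus $\Omega$. In particular $u\in C^{1,\bar1}(\Omega)$.

More precisely, if $\psi$ satisfies \eqref{eq:psi}, there are constants
$B,C>0$ such that, for every $\kappa\ge0$ and every open set $G$ on which
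$\psi\ge-\kappa$,
\[
0\le\alpha+\ddb u\le Ce^{B\kappa}\omega\qquad\text{on }G .
\]
\end{theorem}

\begin{proof}
On $G$ we have $-\kappa\le u\le f$, and Lemma~\ref{lem:quad} applies at every
point of $G\cap U_j$ with the same constant
\begin{equation}\label{eq:R}
R:=1+C_1+A\bigl(\kappa+\sup_X|f|\bigr).
\end{equation}
By \eqref{eq:Psi}, its conclusion reads
\[
0\le\frac{M_{\varphi_j}(\cdot,t)-\varphi_j}{t^2}\le Re^{2R}
\qquad\text{on }z_j(G\cap U_j),\quad 0<t<r_0e^{-R}.
\]
Letting $t\to0$ and using \eqref{eq:limit}, we get
$0\le\Delta\varphi_j\le nRe^{2R}\le ne^{3R}$ as distributions. The positive
current $\ddb\varphi_j$ is dominated by its trace, so the estimate holds with
$B=3A$. Finally, each point of $\Omega$ has a neighborhood on which some
$\psi$ as in \eqref{eq:psi} is bounded.
\end{proof}

\begin{remark}
The Laplacian of $f_\nu$ enters only in Lemma~\ref{lem:means}(c), one index at
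a time. The theorem thus remains true if each $f_\nu$ has bounded Laplacian
with respect to its own hermitian metric. If $\{\alpha\}$ is K\"ahler, one can
take $\psi$ smooth and $G=X$.
\end{remark}

\subsection{The case of $C^{1,1}$ barriers}
Here only the choice of the functions $\Psi_j$ changes.

\begin{proof}[Proof of Theorem~\ref{thm:c11}]
For $x\in U_j$, $a=z_j(x)$ and small $r>0$, replace \eqref{eq:Psi} by
\[
\Psi_j(x,r):=\max_{|h|\le r,\ |\ell|\le r^2}
\frac{\varphi_j(a+\ell+h)+\varphi_j(a+\ell-h)}2-\rho_j(x)+r^2 .
\]
We check the three properties of Lemma~\ref{lem:means}.

For $r=e^{\re\zeta}$, write $h=e^\zeta\xi$ and $\ell=e^{2\zeta}\eta$ with
$|\xi|,|\eta|\le1$. The expression to be maximized is psh in $(a,\zeta)$ and
upper semicontinuous in $(a,\zeta,\xi,\eta)$. Since $(\xi,\eta)$ ranges over a
compact set, the maximum is upper semicontinuous, and hence psh. The term
$r^2=|e^\zeta|^2$ is psh too. Monotonicity in $r$ and the bound $\Psi_j\ge u$
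are clear, so (a) holds.

If $g$ is a $C^{1,1}$ function or map, $|h|\le r$ and $|\ell|\le r^2$, then
Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Bigl|\frac{g(a+\ell+h)+g(a+\ell-h)}2-g(a)\Bigr|\le\Lambda r^2,
\end{equation}
with $\Lambda$ locally uniform in $a$. For $g=(f_\nu+\rho_j)\circ z_j^{-1}$,
which lies above $\varphi_j$, this gives (c).

For (b), let $x\in U_j\cap U_k$ and $\tau=z_k\circ z_j^{-1}$. Define $h',\ell'$
by $\tau(a+\ell\pm h)=\tau(a)+\ell'\pm h'$. After enlarging $\Lambda$, we have
$|h'|\le\Lambda r$ because $\tau$ is Lipschitz, and $|\ell'|\le\Lambda r^2$ by
\eqref{eq:taylor}. Applying \eqref{eq:taylor} also to
$(\rho_j-\rho_k)\circ z_j^{-1}$, we find, with $L=\Lambda+1$,
\[
\Psi_j(x,r)-r^2\le\Psi_k(x,Lr)-L^2r^2+\Lambda r^2 .
\]
As $L^2\ge\Lambda+1$, this proves (b).

Lemmas \ref{lem:glue} and \ref{lem:quad} therefore hold for these $\Psi_j$.
Let $G$ be an open set on which $\psi\ge-\kappa$, and let $R$ be given by
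\eqref{eq:R}. Taking $\ell=0$ and $t=|h|$, we obtain
\[
\varphi_j(a+h)+\varphi_j(a-h)-2\varphi_j(a)\le2Re^{2R}|h|^2
\]
for $a\in z_j(G\cap U_j)$ and $|h|<r_0e^{-R}$. Hence the real second
derivative of $\varphi_j$ along any unit vector $\xi\in\C^n$ satisfies
$\partial_\xi^2\varphi_j\le2Re^{2R}$ as a distribution. Since $\varphi_j$ is
psh, we also have
$\partial_\xi^2\varphi_j\ge-\partial_{i\xi}^2\varphi_j\ge-2Re^{2R}$. The real
hessian of $\varphi_j$ is thus bounded on $z_j(G\cap U_j)$, and $u$ is locally
$C^{1,1}$ on $\Omega$.
\end{proof}

\end{document}
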